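# Division with remainder: short proofs of the Alpay–Colombo–Sabadini–Schneider representation and structure theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay, Colombo, Sabadini and Schneider proved that, for a rational function $r$, holomorphic functions have a unique representation $f(z)=Z(z)F(r(z))$. We prove this using only Newton interpolation and the maximum principle. We define $F(\lambda)$ as the remainder of $f$ modulo $r-\lambda$. Such remainder functions are locally bounded, and their difference quotients are again remainder functions. Hence they are continuous, and then holomorphic. We also give a direct proof of the Beurling–Lax type structure theorem of the same paper.

## 1. The theorem, earlier proofs, and what is new

Let $r=p/q$, where $p,q$ are coprime polynomials and $N=\max(\deg p,\deg q)\ge1$. Let $Z=(e_1,\dots,e_N)$ be a basis, written as a row, of
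$$
\mathfrak L=\{m/q:\ m\text{ is a polynomial of degree}<N\}.
$$
Write $\mathcal O(V)$ for the holomorphic functions on an open set $V$. For $w\in V$, the backward shift
$$
(R_wh)(z)=\frac{h(z)-h(w)}{z-w}
$$
maps $\mathcal O(V)$ to itself.

**Theorem 1.** *Let $U\subset\mathbb C$ be open with $r(\infty)\notin U$, and let $\Omega=r^{-1}(U)$. For every $f\in\mathcal O(\Omega)$ there is a unique $F\in\mathcal O(U)^N$ such that*
$$
f(z)=Z(z)F(r(z)),\qquad z\in\Omega. \tag{1}
$$

This contains the main representation theorem [1, Theorem 4.1]. There $U=\{|\lambda|<\rho\}$, and $\Omega$ is assumed to lie in a finite union of discs on which $f$ is holomorphic. So $\Omega$ is bounded, which forces $r(\infty)\notin U$.

In [1], $\mathfrak L$ is defined as the span of the functions $R_ar$, where $a$ is not a pole. The two definitions agree. Clearly $R_ar\in\mathfrak L$. Conversely, call $\alpha$ *regular* if $r=\alpha$ has $N$ distinct roots $u_1,\dots,u_N\in\mathbb C$; all but finitely many values are regular. For such a value, the functions
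$$
\ell_j=\frac{R_{u_j}r}{r'(u_j)}\qquad\text{satisfy}\qquad \ell_j(u_k)=\delta_{jk}, \tag{2}
$$
so they form a basis of $\mathfrak L$.

**Earlier proofs.** Expansions in powers of a polynomial go back to Jacobi; see [6] for the history. Polynomial $r$ were treated by Nevanlinna [5] and by Alpay, Jorgensen, Lewkowicz and Volok [2], and finite Blaschke products in [3].

The shortest previous proof I know is that of [2], extended to rational $r$ in [1]. For existence, it factors the kernel of a Cauchy integral; in [1] this is done with a minimal realization of $r$. Uniqueness is a separate argument, using a Vandermonde-type matrix and an induction on Taylor coefficients.

Andrei, Nevanlinna and Vesanen [4] treat rational $r$ with simple zeros and a pole at infinity. They construct $F$ at noncritical values by Lagrange interpolation, and use Cauchy integrals at the critical values. Theorem 1 can also be deduced from the two-variable Weierstrass division theorem, so I claim no novelty for the statement.

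**What is new.** In [1, 2], the fact that dividing $f$ by $r-\alpha$ corresponds to taking a difference quotient of $F$ is derived once a holomorphic $F$ is available. We prove this fact first, by algebra, and use it to show that $F$ is holomorphic. One division identity then gives existence, uniqueness, and the formula for the generalized backward shift. The proof needs no contours, kernel factorization, realization or series. It treats critical and noncritical values alike.

Section 2 is the whole proof of Theorem 1. Section 3 and the appendix prove the structure theorem [1, Theorem 8.1]. No result of [1] is used.

## 2. Proof of Theorem 1

**Step 1: divide.** Let $\lambda\in U$. Since $\lambda\ne r(\infty)$, the polynomial $p-\lambda q$ has degree $N$. Its zeros $w_1,\dots,w_N$, listed with multiplicity, lie in $\Omega$. Put $h_0=qf$ and $h_k=R_{w_k}h_{k-1}$, so that $h_{k-1}=h_{k-1}(w_k)+(z-w_k)h_k$. Successive substitution gives Newton's formula
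$$
qf=\sum_{k=1}^{N}h_{k-1}(w_k)\prod_{j<k}(z-w_j)\;+\;h_N\prod_{j=1}^N(z-w_j). \tag{3}
$$
Dividing by $q$, we obtain
$$
f=Z\,F(\lambda)+(r-\lambda)\,g,\qquad F(\lambda)\in\mathbb C^N,\quad g\in\mathcal O(\Omega). \tag{4}
$$
This decomposition is unique, because a nonzero polynomial of degree $<N$ cannot have $N$ zeros counted with multiplicity. Call $g$ the *quotient of $f$ at $\lambda$*, and call $F:U\to\mathbb C^N$ the *remainder function* of $f$. Evaluating (4) at $z$, with $\lambda=r(z)$, gives (1).

**Step 2: remainder functions are locally bounded.** As $\lambda$ ranges over a compact set $E\subset U$, the $w_k$ stay in $r^{-1}(E)$, which is compact because $r(\infty)\notin E$. Choose $\delta>0$ so that the closed $\delta$-neighbourhood $S$ of $r^{-1}(E)$ lies in $\Omega$. Then
$$
|h_k(z)|\le\frac2\delta\,\max_S|h_{k-1}|,\qquad z\in S.
$$
This is immediate when $|z-w_k|\ge\delta$, and follows for $|z-w_k|<\delta$ by the maximum principle. So the coefficients of the sum in (3) are bounded independently of $\lambda\in E$. That is, $F$ is bounded on $E$.

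**Step 3: remainder functions are holomorphic.** Fix $\alpha\in U$. Let $g$ be the quotient of $f$ at $\alpha$, and let $G$ be the remainder function of $g$. Then
$$
f=ZF(\alpha)+(\lambda-\alpha)g+(r-\lambda)g.
$$
Taking remainders modulo $r-\lambda$ gives
$$
F(\lambda)=F(\alpha)+(\lambda-\alpha)\,G(\lambda),\qquad\lambda\in U. \tag{5}
$$
Since $G$ is locally bounded, $F$ is continuous at $\alpha$. But $f$ was arbitrary, so $G$ is continuous at $\alpha$ too. Now (5) says that $F$ is complex differentiable at $\alpha$.

**Step 4: uniqueness.** If $f=Z\,(H\circ r)$ with $H\in\mathcal O(U)^N$, then
$$
f=ZH(\lambda)+(r-\lambda)\,Z\,\big((R_\lambda H)\circ r\big).
$$
Uniqueness in (4) gives $H(\lambda)=F(\lambda)$. ∎

**Two consequences.** For $\mathbb C^s$-valued $f$, apply the theorem to each coordinate. This gives $f=\mathbf Z\,(F\circ r)$, with $\mathbf Z=Z\otimes I_s$ and a unique $F\in\mathcal O(U)^{Ns}$.

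For regular $\alpha\in U$, (2) shows that $ZF(\alpha)=\sum_jf(u_j)\ell_j$. So the quotient of $f$ at $\alpha$ is exactly the generalized backward shift of [1]:
$$
(R^{(r)}_\alpha f)(z)=\frac{f(z)}{r(z)-\alpha}-\sum_{j=1}^N\frac{f(u_j)}{r'(u_j)(z-u_j)}.
$$
Thus (5) is the intertwining formula
$$
R_\alpha^{(r)}f=\mathbf Z\,\big((R_\alpha F)\circ r\big). \tag{6}
$$

## 3. The structure theorem

Assume now that $r$ and $Z$ have real coefficients. Let $J=J^t=J^{-1}$ be a real $s\times s$ matrix. For the roots $u_j$ of $r=\alpha$, with $\alpha$ regular, put
$$
X=\sum_{j=1}^N\frac{\mathbf Z(u_j)^t\,J\,\mathbf Z(u_j)}{r'(u_j)}.
$$

**Theorem 2.** *The matrix $X$ is real, symmetric, invertible and independent of $\alpha$. Let $U,\Omega$ be as in Theorem 1, with $U\cap\mathbb R\neq\emptyset$. Let $\mathfrak P\subset\mathcal O(\Omega)^s$ be a Pontryagin space with reproducing kernel $\mathcal K$. The following are equivalent.*

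*(a) The space $\mathfrak P$ is invariant under $R^{(r)}_\alpha$ for every regular $\alpha\in U$. Moreover, for all $f,g\in\mathfrak P$ and all regular $\alpha,\beta\in U$ with $\alpha\ne\bar\beta$,*
$$
\begin{aligned}
&[R^{(r)}_\alpha f,g]-[f,R^{(r)}_\beta g]-(\alpha-\bar\beta)[R^{(r)}_\alpha f,R^{(r)}_\beta g]\\
&\qquad=i\sum_{j,k=1}^N\frac{g(v_k)^*Jf(u_j)}{\overline{r'(v_k)}\,r'(u_j)}\cdot\frac{\alpha-\bar\beta}{u_j-\bar v_k},
\end{aligned}\tag{7}
$$
*where $u_j$ and $v_k$ are the roots of $r=\alpha$ and $r=\beta$.*

*(b) There is a holomorphic $\Theta:U\to\mathbb C^{Ns\times Ns}$ such that, wherever the denominator is nonzero,*
$$
\mathcal K(z,w)=\mathbf Z(z)\,\frac{X^{-1}-\Theta(r(z))\,X\,\Theta(r(w))^*}{-i\big(r(z)-\overline{r(w)}\big)}\,\mathbf Z(w)^*.
$$

In [1, Theorem 8.1], $U$ is a particular open set $A(r)$ containing $0$, and invariance is implicit in (7). If $r(\infty)\in A(r)$, delete that point. This removes no regular value and only finitely many points of $\Omega$.

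The proof in [1] studies $X$ by residue calculus. It then invokes de Branges' structure theorem [7], in the Pontryagin space version of Alpay and Dym [8]. We use neither. We identify $X$ through the classical diagonalization of a Bezoutian (see [9] for background), and we write down $\Theta$. The formula for $\Theta$ is the familiar characteristic function of Livšic and de Branges.

### The matrix $X$ is an inverse Bezoutian

The polynomial $(p(z)q(w)-q(z)p(w))/(z-w)$ is symmetric and has degree $<N$ in each variable. Hence
$$
\frac{r(z)-r(w)}{z-w}=Z(z)\,B\,Z(w)^t \tag{8}
$$
for a real symmetric matrix $B$. Let $V$ be the square matrix with rows $Z(u_j)$. By (8), $VBV^t=\operatorname{diag}(r'(u_j))$. So $V$ and $B$ are invertible, and
$$
B^{-1}=\sum_j\frac{Z(u_j)^tZ(u_j)}{r'(u_j)},\qquad X=B^{-1}\otimes J.
$$
This proves the assertions about $X$.

By (8), the last factor in (7) equals $Z(\bar v_k)BZ(u_j)^t$. The $\bar v_k$ are the roots of $r=\bar\beta$, and $Z(v_k)^*=Z(\bar v_k)^t$. Substitute $f(u_j)=\mathbf Z(u_j)F(\alpha)$ and $g(v_k)=\mathbf Z(v_k)G(\beta)$. The right side of (7) becomes
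$$
i\,G(\beta)^*\big(B^{-1}BB^{-1}\otimes J\big)F(\alpha)=i\,G(\beta)^*XF(\alpha). \tag{9}
$$

### Passing to remainder functions

After subtracting a real constant from $r$ and translating $U$, we may assume that $0\in U$ is regular.

Let $\mathfrak Q$ be the space of remainder functions of elements of $\mathfrak P$, with $[F,G]=[f,g]$. For regular $\lambda$, the vector $F(\lambda)$ depends linearly on finitely many values of $f$. So evaluation at $\lambda$ is continuous on $\mathfrak Q$. Continuity at the remaining points follows from the Banach–Steinhaus theorem. Thus $\mathfrak Q$ has a reproducing kernel $K$, and
$$
\mathcal K(z,w)=\mathbf Z(z)K(r(z),r(w))\mathbf Z(w)^*.
$$
By uniqueness in Theorem 1, applied in each variable, (b) is equivalent to
$$
-i(\lambda-\bar\mu)K(\lambda,\mu)=X^{-1}-\Theta(\lambda)X\Theta(\mu)^*,\qquad\lambda,\mu\in U. \tag{10}
$$

For $\alpha\in U$, put $F_\alpha=F+\alpha R_\alpha F$. Then $F_\alpha(\lambda)=F(\alpha)+\lambda(R_\alpha F)(\lambda)$, so
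$$
F_\alpha(0)=F(\alpha),\qquad R_0F_\alpha=R_\alpha F,\qquad (I-\alpha R_0)F_\alpha=F. \tag{11}
$$
The operator $I-\alpha R_0$ is injective on $\mathcal O(U)^{Ns}$. Indeed, $F=\alpha R_0F$ implies $(\lambda-\alpha)F(\lambda)=-\alpha F(0)$, and setting $\lambda=\alpha$ shows that this constant is zero. Hence $F\mapsto F_\alpha$ is the inverse of $I-\alpha R_0$.

### Proof that (a) implies (b)

By (6), $\mathfrak Q$ is invariant under $R_\alpha$ for regular $\alpha\in U$. Put
$$
d(F,G)=[R_0F,G]-[F,R_0G]-i\,G(0)^*XF(0).
$$
By (6), (9) and (11), identity (7) says exactly that $d(F_\alpha,G_\beta)=0$. The maps $F\mapsto F_\alpha$ and $G\mapsto G_\beta$ are bijections of $\mathfrak Q$, so $d=0$.

On kernel functions, the equation $d=0$ reads
$$
\frac{K(\lambda,\mu)-K(0,\mu)}{\lambda}-\frac{K(\lambda,\mu)-K(\lambda,0)}{\bar\mu}
=i\,K(\lambda,0)XK(0,\mu) \tag{12}
$$
for $\lambda,\mu\neq0$. After multiplication by $i\lambda\bar\mu$, this is (10) with
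$$
\Theta(\lambda)=X^{-1}+i\lambda K(\lambda,0). \tag{13}
$$

### Proof that (b) implies (a)

Setting $\lambda=\mu=0$ in (10) gives $\Theta(0)X\Theta(0)^*=X^{-1}$. Hence $M=X\Theta(0)^*$ satisfies $MXM^*=X$, and we may replace $\Theta$ by $\Theta M$ in (10). Setting $\mu=0$ shows that $\Theta M$ is the function (13). So (12) holds.

By the lemma in the appendix, $\mathfrak Q$ is invariant under every $R_\alpha$ with $\alpha\in U$. The closed graph theorem shows that $R_0$ is bounded. By (12), $d$ vanishes on the kernel functions at nonzero points, whose span is dense. Thus $d=0$, and $d(F_\alpha,G_\beta)=0$ is (7). ∎

## Appendix. Invariance is automatic

The following classical fact is used only in (b)⇒(a), and is unnecessary if invariance is taken as a standing hypothesis. We prove it so that no result on de Branges spaces is assumed.

**Lemma.** *Let $U$ be an open set meeting $\mathbb R$. If the kernel of a reproducing kernel Pontryagin space $\mathfrak Q\subset\mathcal O(U)^{Ns}$ satisfies (10), then $R_\alpha\mathfrak Q\subset\mathfrak Q$ for all $\alpha\in U$.*

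Besides the basic theory of symmetric operators, we use two textbook facts.

- Every dense subspace of a Pontryagin space contains a maximal negative definite subspace [10, Chapter IX].
- A bounded finite-rank perturbation of a closed semi-Fredholm operator is semi-Fredholm with the same index [11, Theorem IV.5.26].

*Proof.* The form of (10) is preserved by real translations. So we may assume $0\in U$, and it suffices to treat nonreal $\alpha$ and $\alpha=0$. As shown above, (10) implies (12).

Let $D$ be the dense span of the functions $K(\cdot,\mu)c$ with $\mu\ne0$. Let $\Pi$ be the orthogonal projection onto a maximal negative definite subspace contained in $D$. Put $\sigma=I-2\Pi$, so that $\langle F,G\rangle=[\sigma F,G]$ makes $\mathfrak Q$ a Hilbert space. Let $T$ be $R_0$ on the domain $\{F\in\mathfrak Q:R_0F\in\mathfrak Q\}$, and put $YF=\frac i2K(\cdot,0)XF(0)$.

For $G=K(\cdot,\mu)c$ with $\mu\neq0$, (12) gives
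$$
R_0G=\frac{G-K(\cdot,0)c}{\bar\mu}+2YG\in\mathfrak Q.
$$
Since $[F,YG]=-[YF,G]$, it follows that
$$
[F,(T-Y)G]=c^*(R_0F-YF)(\mu),\qquad F\in\mathfrak Q.
$$
Thus $H=\sigma(T-Y)$ is the Hilbert space adjoint of the symmetric operator $H|_D$. In particular, $I-\alpha H$ is onto for nonreal $\alpha$, so its index is $\ge0$.

Put $Q=T-H=2\Pi T+\sigma Y$. Since $QF$ depends linearly on finitely many values of $F$, the operator $Q$ extends to a bounded operator of finite rank.

Let $\alpha\in U$ be nonreal. Then $I-\alpha T$ is injective and has the same index as $I-\alpha H$. So both indices are zero, and both operators are bijections onto $\mathfrak Q$. By (11), $F_\alpha=(I-\alpha T)^{-1}F\in\mathfrak Q$ for every $F\in\mathfrak Q$, and hence $R_\alpha F\in\mathfrak Q$. Since $U$ meets both half-planes, it also follows that $H$ is self-adjoint.

Finally, choose a disc $\{|\alpha|\le\varepsilon\}\subset U$ and let $\alpha=\varepsilon e^{i\theta}$ be nonreal. Then
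$$
F_\alpha=(I-\alpha H)^{-1}(F+\alpha QF_\alpha),\qquad\|(I-\alpha H)^{-1}\|\le\frac1{|\sin\theta|}.
$$
The vectors $QF_\alpha$ are bounded and continuous in $\theta$, because each point value of $F_\alpha$ is. Since $|1-e^{2i\theta}|=2|\sin\theta|$, the integral
$$
\frac1{2\pi}\int_0^{2\pi}(1-e^{2i\theta})\,R_{\varepsilon e^{i\theta}}F\,d\theta
$$
converges in $\mathfrak Q$. Its value at $\mu\in U$ is $(R_0F)(\mu)$, by the mean value property of the holomorphic function $\alpha\mapsto(1-\alpha^2/\varepsilon^2)(R_\alpha F)(\mu)$. Hence $R_0F\in\mathfrak Q$. ∎
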